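\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\No}{\mathbb{N}_{\rm odd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[definition]{Remark}
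\numberwithin{equation}{section}

\begin{document}

\title{Traveling waves for a quasilinear wave equation with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B32, 35L72; Secondary: 35C07, 35Q61, 37K55}
\keywords{nonlinear Maxwell equations, traveling wave, small divisors, Nash--Moser iteration}

\begin{abstract}
We study the quasilinear wave equation that governs polarized waves in a slab waveguide with an instantaneous Kerr nonlinearity. Bruell, Idzik and Reichel showed that linear guided modes persist as nonlinear traveling waves, under a spectral gap condition that excludes every bounded linear coefficient $V$. We prove persistence for bounded $V$ with a smooth core and a merely bounded cladding. The nonlinear coefficient may have any sign and need not vanish in the core, where the profile equation is hyperbolic. Under nondegeneracy conditions, which we verify for the step-index waveguide, traveling waves exist for almost every frequency and a set of amplitudes of density one at zero. We also prove that in general there is no continuous curve of such waves.
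\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear wave equation
\begin{equation}\label{eq:Q}
-\Delta u+\partial_t^2\bigl(V(\lambda,y)u+\Gamma(y)u^3\bigr)=0,\qquad V(\lambda,y)=\lambda V_0(y)+V_1(y),
\end{equation}
for a real function $u(t,x,y)$ and a real parameter $\lambda$. Maxwell's equations take this form for the field $\mathbf E=(0,0,u)$ in a nonmagnetic layered medium with the Kerr law $\mu_0\mathbf D=V\mathbf E+\Gamma|\mathbf E|^2\mathbf E$. A traveling wave of frequency $\omega>0$ is a solution $u=\Phi(\omega(x-t),y)$ whose profile is $2\pi$-periodic in the first variable and decays in the second. With $\T=\R/2\pi\Z$, the profile satisfies
\begin{equation}\label{eq:trav}
-\Phi_{yy}-\omega^2\bigl((1-V(\lambda,y))\Phi-\Gamma(y)\Phi^3\bigr)_{xx}=0\qquad\text{on }\T\times\R .
\end{equation}
The linearization at zero has the \emph{guided mode} $\phi(y)\sin x$ whenever $\phi\ne0$ lies in the kernel of
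\[
L_\lambda^\omega:=-\frac{d^2}{dy^2}+\omega^2(1-V(\lambda,y))
\]
in $L^2(\R)$. We ask whether guided modes persist as solutions of \eqref{eq:trav}.

Bruell, Idzik and Reichel \cite[Theorem 2.3]{BIR} obtained a smooth curve of solutions bifurcating from a guided mode. Their hypothesis $(L3)$ includes the bound
\begin{equation}\label{eq:L3}
k^2\|\phi\|_{L^2(\R)}\le C\|L_\lambda^k\phi\|_{L^2(\R)}\qquad\text{for all large }k\in\N,
\end{equation}
which recovers the two derivatives lost in the nonlinearity. They verified it for potentials containing a Dirac mass. It fails for \emph{every} bounded potential that carries a guided mode (Lemma~\ref{lem:L3}), because guiding requires a region where $V>1$, and there \eqref{eq:trav} is hyperbolic.

We dispense with \eqref{eq:L3} and treat bounded potentials with a single guiding layer, the \emph{core}. After an affine change of $y$ the core is $J=[0,1]$, and $\Omega=\R\setminus J$ is the \emph{cladding}. Two versions of the step-index waveguide serve as examples.
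\begin{itemize}
\item[(S1)] \textbf{The cladding is the parameter:} $V(\lambda,\cdot)=\beta\mathbf 1_J+\lambda\mathbf 1_\Omega$ with $\beta>1$. This is case (P2) of \cite{BIR} without the Dirac mass.
\item[(S2)] \textbf{The speed is the parameter:} $V(\lambda,\cdot)=\lambda+\beta\mathbf 1_J+\beta_0\mathbf 1_\Omega$ with $\beta>\beta_0>0$. A solution of \eqref{eq:trav} gives the wave $\Phi(\omega(\sqrt{1-\lambda}\,x-t),y)$ in the fixed material $V(0,\cdot)$.
\end{itemize}

We now discuss earlier work. For time-averaged material laws the problem reduces to a single harmonic, see for instance \cite{Stuart}. For the instantaneous law, Kohler and Reichel \cite{KR} found solutions when $\Gamma$ is a Dirac mass. The closest result for bounded coefficients is due to Ohrem and Reichel \cite{OR1}. They construct weak solutions variationally, in slab and cylindrical waveguides. They require the nonlinearity to be defocusing and confined to a region where $V\le1$, and in their examples the frequency is tuned to the layers. Retarded material laws are treated in \cite{OR2,Ohrem,DHH}. We know of no earlier persistence result for \eqref{eq:trav} in which a bounded $\Gamma$ acts in the hyperbolic region, as it does in a waveguide with a Kerr core. For a purely hyperbolic quasilinear problem from acoustics, approached by a different method, see \cite{TY}.

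Our proof is a Nash--Moser iteration with small divisors in the tradition of \cite{CW}. The characteristics, reflected at the two faces of the core, define a circle map, as in John's study of the hyperbolic Dirichlet problem \cite{John}. Following Iooss and Plotnikov \cite{IP}, we include the coordinates that straighten the characteristics among the unknowns. Reduction to constant coefficients up to a remainder with off-diagonal decay is familiar from \cite{BBM}, and the estimate of products of small divisors in Lemma~\ref{lem:inverse} adapts an idea of Berti and Bolle \cite{BB}. The main task here is to carry this out for an equation of mixed type with a rough nonlinear elliptic part.

\medskip
\textbf{Outline of the paper.} Section~\ref{S:main} states the results and Section~\ref{S:not} fixes notation. Section~\ref{S:lin} treats the linearized problem, and Section~\ref{S:ex} proves the existence theorem. Section~\ref{S:step} deals with step-index waveguides and contains the proof of the nonexistence theorem. Three auxiliary lemmas are in the appendix.

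\section{Main results}\label{S:main}

\begin{definition}
A \emph{solution} of \eqref{eq:trav} is a function $\Phi\in H^1(\T;H^1(\R))$, odd in $x$, that satisfies the equation in the sense of distributions.
\end{definition}

The Fourier coefficients of such a function satisfy $\sum_k\|\Phi_k\|_{L^\infty}\le C\|\Phi\|_{H^1(\T;H^1(\R))}$, so $\Phi^3\in L^2$. Fix $\omega_*>0$ and $\lambda_*\in\R$, and assume:
\begin{itemize}
\item[$(B0)$] $V_0,V_1,\Gamma\in L^\infty(\R)$, and their restrictions to $J$ belong to $C^\infty(J)$;
\item[$(B1)$] $\min_JV(\lambda_*,\cdot)>1>\esssup_\Omega V(\lambda_*,\cdot)$;
\item[$(B2)$] $\ker L_{\lambda_*}^{\omega_*}$ is spanned by a function $\phi^*$ with $\int_\R V_0(\phi^*)^2\,dy\ne0$, and $\ker L_{\lambda_*}^{k\omega_*}=\{0\}$ for odd $k\ge3$.
\end{itemize}
For $\omega_*=k_*$, condition $(B2)$ follows from hypothesis $(L2)$ and the transversality condition of \cite{BIR}.

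By $(B1)$, zero lies below the essential spectrum of $L_{\lambda_*}^{\omega_*}$. Also $\phi^*(0)\ne0$, since otherwise testing the equation with $\phi^*$ on $(-\infty,0)$ would give $\phi^*=0$. Perturbation theory for a simple eigenvalue yields, for $\omega$ near $\omega_*$, a smooth curve $\lambda_\omega$ through $\lambda_*$ and a smooth family $\phi_\omega\in\ker L^\omega_{\lambda_\omega}$ with $\phi_\omega(0)=1$. Moreover,
\begin{equation}\label{eq:disp}
\omega\,\frac{d\lambda_\omega}{d\omega}\int_\R V_0\phi_\omega^2\,dy=2\int_\R(1-V(\lambda_\omega,y))\phi_\omega^2\,dy .
\end{equation}
Put $\Phi_\omega=\phi_\omega(y)\sin x$. Our last assumption is
\begin{itemize}
\item[$(B3)$] the function $\ell_\omega:=\omega\int_J\sqrt{V(\lambda_\omega,y)-1}\,dy$ has nonzero derivative at $\omega_*$.
\end{itemize}
It holds automatically if $V_0=0$ on $J$.

\begin{thm}[Existence of traveling waves for bounded $V$]\label{main1}
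Assume $(B0)$--$(B3)$. There are an interval $I$ with $\omega_*$ in its interior, constants $\e_0,\tau,C>0$ and a measurable set $\mathcal G\subset I\times(0,\e_0)$ with the following properties.
\begin{itemize}
\item[(i)] For each $(\omega,\e)\in\mathcal G$ there are $\lambda\in\R$ and a solution $\Phi\in C^\infty(\T;H^2(\R))$ of \eqref{eq:trav} with
\begin{gather}
\frac1\pi\int_\T\Phi(x,0)\sin x\,dx=\e,\qquad \|\Phi-\e\Phi_\omega\|_{H^2(\T;H^2(\R))}\le\e^2,\label{eq:asym}\\
\Bigl|\lambda-\lambda_\omega+\frac34\,\frac{\int_\R\Gamma\phi_\omega^4\,dy}{\int_\R V_0\phi_\omega^2\,dy}\,\e^2\Bigr|\le C\e^3.\label{eq:lambda}
\end{gather}
\item[(ii)] For every $\e\in(0,\e_0)$, the set $\{\omega\in I:(\omega,\e)\notin\mathcal G\}$ has measure at most $C\e^\tau$.
\item[(iii)] For almost every $\omega\in I$, the set $\{\e\in(0,r):(\omega,\e)\notin\mathcal G\}$ has measure $o(r^{1+\tau/2})$ as $r\to0$.
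\end{itemize}
\end{thm}

No condition is imposed on the sign, size or support of $\Gamma$. Formula \eqref{eq:lambda} agrees with the bifurcation formula in \cite[Theorem 2.3]{BIR}.

\begin{cor}[Cases S1 and S2]\label{cor:step}
Let $V$ be as in {\rm(S1)} or {\rm(S2)}, and let $\Gamma\in L^\infty(\R)$ be smooth on $J$. Then $(B0)$--$(B3)$ hold at all but countably many points of each curve $\omega\mapsto\lambda_\omega$ of guided modes. Hence, for almost every frequency on such a curve, the guided mode persists for a set of amplitudes of density one at zero.
\end{cor}

It is natural to ask for a curve of solutions, as in \cite{BIR}. In general there is none.

\begin{thm}[No continuous branch]\label{main2}
Let $V$ be as in {\rm(S1)} and $\Gamma=\mathbf 1_{(1+h,\infty)}$. Let $\omega>0$ and $\gamma\in(0,1)$ be such that $\ell=\omega\sqrt{\beta-1}$ satisfies
\begin{equation}\label{eq:dio}
|\sin j\ell|\ge\gamma j^{-2}\qquad\text{for all }j\in\N .
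\end{equation}
There is exactly one value $\lambda_\omega$ with a guided mode $\Phi_\omega$, and $\lambda_\omega<1$. If $h\omega\sqrt{1-\lambda_\omega}\ge\log(4/\gamma)$, then there is no continuous curve
\[
(0,\e_1)\ni\e\mapsto(\Phi(\e),\lambda(\e))\in H^1(\T;H^1(\R))\times\R
\]
of solutions of \eqref{eq:trav} with $\Phi(\e)=\e\Phi_\omega+o(\e)$ as $\e\to0$.
\end{thm}

\begin{rem}
For fixed large $h$, the hypotheses of Theorem~\ref{main2} hold on a set of frequencies of positive measure. For almost all of them Corollary~\ref{cor:step} applies as well. Thus the family in Theorem~\ref{main1}(iii) cannot be replaced by a continuous curve.
\end{rem}

\begin{rem}
Assumptions $(B0)$ and $(B1)$ exclude potentials that cross the value $1$ continuously, coefficients that jump inside the core, and waveguides with several cores. We make no claim in those cases.
\end{rem}

\section{Notation}\label{S:not}

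We write $\No$ for the odd positive integers and $\langle j\rangle=1+|j|$. Regularity indices are nonnegative integers. A function of $x$ is \emph{antiperiodic} if it changes sign under $x\mapsto x+\pi$. We identify an even antiperiodic function $v=\sum_{k\in\No}v_k\cos kx$ with its sequence of coefficients and put $|v|_s=\sum k^s\|v_k\|$. These norms are equivalent to the $C^s$-norms up to a loss of two derivatives.

Matrices $A=(A_{kl})_{k,l\in\No}$ have as entries numbers or operators between two fixed Hilbert spaces. We extend them by zero to all odd integers $k,l$, and put $D=\diag(k)$, $(\Delta A)_{kl}=A_{k+2,l+2}-A_{kl}$ and
\[
|A|_s=\sum_{j\in2\Z}\langle j\rangle^s\sup_l\|A_{l+j,l}\|,\qquad
[A]_s=|A|_{s+1}+\sum_{j\in2\Z}\langle j\rangle^s\sup_l|l|\,\|(\Delta A)_{l+j,l}\| .
\]
Imaginary parts of matrices are taken entrywise. A \emph{symbol} is a function $a(X,l)=\sum_{j\in2\Z}a_j(l)e^{\I jX}$ on $\T\times\No$. Its norms are $|a|_s=\sum_j\langle j\rangle^s\sup_l|a_j(l)|$, and $\Op(a)_{kl}=a_{k-l}(l)$ for $k,l\in\No$. The symbol of a scalar matrix $A$ is given by $a_j(l)=A_{l+j,l}$. Lemma~\ref{lem:matrix} collects the rules for these norms.

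We use freely the interpolation inequalities for $C^s$-norms and the tame estimates for products, compositions and inverses of diffeomorphisms \cite[Part II, \S2]{Ham}. The latter bound these operations, and their derivatives, in $C^s$ linearly in the $C^{s+d}$-norms of the arguments. They hold locally in $C^d$, with $d$ independent of $s$.

\section{The linearized problem}\label{S:lin}

In this section and the next we assume $(B0)$--$(B3)$.

\subsection{An extended system}
Put $\delta=\e^2$ and $\Phi=-\e w_x$ with $w$ even and antiperiodic. Then \eqref{eq:trav} follows from
\begin{equation}\label{eq:w}
w_{yy}+\omega^2\bigl((1-V(\lambda,y))w_x-\delta\Gamma w_x^3\bigr)_x=0 .
\end{equation}
The linearization in $w$ is $z\mapsto z_{yy}+(\mathsf az_x)_x$, where $\mathsf a=\omega^2(1-V-3\delta\Gamma w_x^2)$ is even and $\pi$-periodic. In the core we put $c=\sqrt{-\mathsf a}$.

Let $\mathcal X$ be the space of real quadruples $U=(w,\chi,\lambda,\omega)$ of the following kind. The function $w$ is even and antiperiodic. Its restrictions to core and cladding lie in $C^\infty(\T\times J)$ and $C^\infty(\T;H^2(\Omega))$, with no matching imposed. The function $\chi\in C^\infty(\T\times J)$ is $\pi$-periodic, and $\chi(\cdot,0)$, $\chi(\cdot,1)$ are odd. The norm $\|U\|_s$ is the sum of the corresponding $C^s$-norms and $|\lambda|+|\omega|$.

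For a parameter $\ell$ put $\psi=x+\ell y+\chi$, and define $F=(F_1,F_2,F_3)$ as follows. The component $F_1$ consists of the left side of \eqref{eq:w} in the core and in the cladding, together with the jumps of $w$ and $w_y$ at $y=0$ and $y=1$. The other two are
\[
F_2=\frac{\psi_y}{\psi_x}-c,\qquad F_3=\mathfrak n(w)-1,\qquad\text{where }\ \mathfrak n(w)=\frac1\pi\int_\T w(x,0_+)\cos x\,dx .
\]
The target space $\mathcal Y$ carries the norms $\|\cdot\|_s$ built from $C^s(\T\times J)$, $C^s(\T;L^2(\Omega))$, $C^s(\T)$ and $\R$. Its first component is even and antiperiodic, and its second is $\pi$-periodic.

By $(B3)$, the map $\omega\mapsto\ell_\omega$ has a smooth inverse $\hat\omega$ on a small compact interval $\cI$ around $\ell_{\omega_*}$. For $\delta=0$ and $\ell\in\cI$, a zero of $F$ is
\[
U_\ell=\Bigl(\phi_\omega\cos x,\ \omega\int_0^y\sqrt{V(\lambda_\omega,\cdot)-1}-\ell y,\ \lambda_\omega,\ \omega\Bigr),\qquad\omega=\hat\omega(\ell).
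\]
We write $U=U_\ell+W$, $F=F(W,\ell,\delta)$ and $F'=\partial_WF$. Since $F(0,\ell,0)=0$ for all $\ell$, there is $d$ such that, for $\delta+\|W\|_d+\|Z\|_d$ small,
\begin{equation}\label{eq:F1}
\|F(W)\|_s+\|\partial_\ell F(W)\|_s\le C_s(\delta+\|W\|_{s+d}).
\end{equation}
If also $\|W\|_{s+d},\|Z\|_{s+d}\le1$, then
\begin{equation}\label{eq:F2}
\|F'(W)Z\|_s\le C_s\|Z\|_{s+d},\qquad\|F(W+Z)-F(W)-F'(W)Z\|_s\le C_s\|Z\|_{s+d}^2 .
\end{equation}

Let $\gamma\in(0,1)$ and $N\ge3$. For the rest of this section we assume that
\begin{equation}\label{eq:small}
\ell\in\cI\text{ satisfies \eqref{eq:dio}},\qquad\delta+\|W\|_d+N^{-1}\le c_0\gamma^p .
\end{equation}
We write $A\lesssim B$ for $A\le C\gamma^{-p}B$, where $C$ may depend on the regularity indices but not on $W,\ell,\delta,\gamma,N$. The numbers $d$, $p\ge1$ and $1/c_0$ will be increased finitely many times. They never depend on the regularity indices.

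A family of linear maps $\mathcal T$ is \emph{tame} if $\|\mathcal Tf\|_s\lesssim\|f\|_{s+d}+\|W\|_{s+d}\|f\|_d$ for all $s$. Compositions of tame maps are tame.

\begin{definition}
A function, symbol or matrix $A=A(W,\ell,\delta)$ is \emph{regular} for a scale of norms $\|\cdot\|_s$ if, for all $s$:
\begin{itemize}
\item[(a)] $A^0:=A(0,\ell,0)$ is diagonal (for functions and symbols: independent of the periodic variable). It is defined, bounded and Lipschitz on all of $\cI$, with constants independent of $\gamma$.
\item[(b)] $\|A-A^0\|_s\lesssim\delta+\|W\|_{s+d}$.
\item[(c)] $\|A(W,\ell,\delta)-A(W',\ell',\delta)\|_s\lesssim\|W-W'\|_{s+d}+|\ell-\ell'|$ whenever $\|W\|_{s+d},\|W'\|_{s+d}\le1$.
\end{itemize}
A \emph{remainder} is a $|\cdot|$-regular matrix $R$ with $|R^0D|_0\le C$ and $|(R-R^0)D|_s\lesssim\delta+\|W\|_{s+d}$.
\end{definition}

\begin{rem}\label{rem:rules}
Lemma~\ref{lem:matrix} and \eqref{eq:small} give the following rules. Sums and products of regular quantities are regular. So are $e^A$ and $\log(1+A)$ if $A^0=0$. So is $A^{-1}$ if the entries of $A^0$ have uniformly bounded inverses: treat $(A^0)^{-1}$ by the resolvent identity and expand in a Neumann series. Conjugation with $D^\theta$, $|\theta|\le1$, preserves regularity. The same holds for conjugation with $e^{\I\ell D}$, which multiplies $A_{kl}$ by $e^{\I\ell(k-l)}$.

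If $A$ is $|\cdot|$-regular, then $D^{-1}A$ is a remainder. A remainder stays a remainder when multiplied on either side by such an $A$ or by $e^{\I t\ell D}$, $|t|\le1$. In the last case (c) follows from $|(e^{\I t\ell D}-e^{\I t\ell'D})D^{-1}|_s\le|\ell-\ell'|$.
\end{rem}

\subsection{Characteristic coordinates}

\begin{lem}\label{lem:eik}
For every smooth $\pi$-periodic $f$ on $\T\times J$ there are a unique $\dot\chi$ as in the definition of $\mathcal X$ and a unique $\varrho\in\R$ with $\partial_\chi F_2\,\dot\chi+\varrho=f$. The map $f\mapsto(\dot\chi,\varrho)$ is tame.
\end{lem}

\begin{proof}
Use the coordinates $(\xi,y)$ with $\xi=\psi(x,y)$, and write $\dot\chi=\theta(\xi,y)$. The equation becomes $\theta_y=\psi_x(f-\varrho)$. Since $\psi(\cdot,0)$ and $\psi(\cdot,1)-\ell$ are odd, the boundary conditions say that $\theta(\cdot,0)$ and $\theta(\cdot+\ell,1)$ are odd. Put $G(\xi)=\int_0^1\psi_x(f-\varrho)\,dy$, integrating at fixed $\xi$. Then we need $\theta(\xi,0)=\sum_{j\in2\N}\theta_j\sin j\xi$ and
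\[
\sum_{j\in2\N}\theta_j\sin(j\ell)\cos j\xi=-\tfrac12\bigl(G(\ell+\xi)+G(\ell-\xi)\bigr).
\]
The mean of $G$ must vanish, which determines $\varrho$ because $\psi_x$ is close to $1$. Division by $\sin j\ell$ determines the $\theta_j$. By \eqref{eq:dio}, each of these operations is tame.
\end{proof}

In the core define
\[
X=\tfrac12\bigl(\psi(x,y)-\psi(-x,y)\bigr),\qquad Y=\tfrac12\bigl(\psi(x,y)+\psi(-x,y)\bigr).
\]
We have $Y=0$ at $y=0$ and $Y=\ell$ at $y=1$, and $(X,Y)$ is $C^1$-close to $(x,\int_0^yc^0)$. Hence it is a diffeomorphism onto $\T\times[0,\ell]$. It commutes with reflection and with translation by $\pi$ in the periodic variable. Put
\[
c_\pm(x,y)=c(x,y)+F_2(\pm x,y),\qquad\sigma=\tfrac12(c_++c_-),\qquad b=\tfrac12(c_--c_+).
\]
The chain rule gives $dX\,dY=\sigma\psi_x(x,y)\psi_x(-x,y)\,dx\,dy$ and
\begin{equation}\label{eq:chain}
z_y-c_+z_x=\sigma\psi_x(-x,y)(z_Y-z_X),\qquad z_y+c_-z_x=\sigma\psi_x(x,y)(z_Y+z_X).
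\end{equation}
Thus $(z_y-c_+z_x)(z_y+c_-z_x)\,dx\,dy=\sigma(z_Y^2-z_X^2)\,dX\,dY$. Taking Euler--Lagrange operators, we get
\begin{equation}\label{eq:flat}
(z_y+bz_x)_y+(bz_y-c_+c_-z_x)_x=\frac{\partial(X,Y)}{\partial(x,y)}\sqrt\sigma\,\bigl(\zeta_{YY}-\zeta_{XX}-q\zeta\bigr),
\end{equation}
where $\zeta=\sqrt\sigma z$ and $q=\bigl((\sqrt\sigma)_{YY}-(\sqrt\sigma)_{XX}\bigr)/\sqrt\sigma$. On the two faces of the core, \eqref{eq:chain} gives $z_y+bz_x=X_x\sigma z_Y$. As functions of $(X,Y/\ell)$, the coefficients $\sigma^{\pm1/2}$, $\sigma_Y$ and $q$ are even, $\pi$-periodic and regular for the $C^s$-norms.

Let $\cM$ be the operator $\partial_wF_1$ with two changes. The differential operator in the core is replaced by \eqref{eq:flat}, and in the jumps the core value of $z_y$ is replaced by $z_y+bz_x$. Both changes vanish when $F_2=0$. Hence
\begin{equation}\label{eq:err}
\|(\partial_wF_1-\cM)z\|_s\le C_s\|F(W)\|_{s+d}\|z\|_{s+d}\qquad\text{if }\|W\|_{s+d}\le1 .
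\end{equation}

\subsection{Reduction to one face of the core}
In the two parts of the cladding we use the coordinates $(h(x),y)$, where $h=X(\cdot,0)$ for $y<0$ and $h=X(\cdot,1)$ for $y>1$. We call the first coordinate $X$ again. The equation $z_{yy}+(\mathsf az_x)_x=f$ becomes
\begin{equation}\label{eq:clad}
(z_y/h')_y+(\mathsf ah'z_X)_X=f/h' .
\end{equation}
For $f=0$, let $\Lambda_-$ and $\Lambda_+$ map the boundary value of $z$ to $z_y/h'$ at $y=0_-$ and to $-z_y/h'$ at $y=1_+$, respectively. The next lemma needs no smoothness in $y$.

\begin{lem}\label{lem:clad}
The Dirichlet problem for \eqref{eq:clad} has a unique even antiperiodic solution in $C^\infty(\T;H^2(\Omega))$, and the solution operator is tame. The matrices $D^{-1}\Lambda_\pm$ are real and $[\cdot]$-regular.
\end{lem}

\begin{proof}
Identify either half-line with $(0,\infty)$ and put $\mathsf H=L^2(0,\infty)^2$. For $z=\sum z_k(y)\cos kX$, identify $\nabla z=(z_y,-z_X)$ with the sequence $(z_k',kz_k)\in\mathsf H$, using the sine basis in the second component. Let $\Pi_k$ be the orthogonal projection of $\mathsf H$ onto $\{(u',ku):u\in H^1_0\}$, and let $\mathbf e_k=\sqrt k\,e^{-ky}(-1,1)$, a unit vector.

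The range of $\Pi_{k+2}$ is the image of that of $\Pi_k$ under $\diag(1,1+2/k)$. Hence $\|\Pi_{k+2}-\Pi_k\|\le C/k$. Also $\|\mathbf e_{k+2}-\mathbf e_k\|\le C/k$. So $\Pi=\diag(\Pi_k)$ and $\mathbf e=\diag(\mathbf e_k)$ have finite norms $[\cdot]_s$. By Lemma~\ref{lem:matrix}(iv), the matrix $\mathbf a$ of multiplication by $\diag(1/h',\mathsf ah')$ is $[\cdot]$-regular, and $\mathbf a^0$ is uniformly positive by $(B1)$. Therefore $G=(\Pi\mathbf a\Pi+1-\Pi)^{-1}$ is $[\cdot]$-regular.

The weak form of the Dirichlet problem with datum $v$ says that $\nabla z-\mathbf eD^{1/2}v$ lies in the range of $\Pi$ and that $\Pi(\mathbf a\nabla z+\mathbf f)=0$, where $\mathbf f=(0,D^{-1}(f/h'))$. Its unique solution is
\[
\nabla z=(1-G\Pi\mathbf a)\mathbf eD^{1/2}v-G\Pi\mathbf f .
\]
This gives tame estimates with values in $H^1$, and \eqref{eq:clad} then controls $z_{yy}$. For $f=0$, testing with $e^{-ky}\cos kX$ gives
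\[
\Lambda_\pm=D^{1/2}\,\mathbf e^*\mathbf a(1-G\Pi\mathbf a)\mathbf e\,D^{1/2}.
\]
The last claim now follows from Remark~\ref{rem:rules}.
\end{proof}

\begin{lem}\label{lem:red}
Let $\mathcal Bz=\zeta|_{Y=0}$. There are tame linear maps $\mathcal C,\mathcal E,\mathcal H$ and a real matrix $T$ such that
\begin{equation}\label{eq:red}
\cM z=f+\mathcal Cu,\quad\mathcal Bz=v\qquad\Longleftrightarrow\qquad z=\mathcal H(v,f),\quad Tv=\mathcal Ef+u .
\end{equation}
Moreover, $T=\im(Ae^{\I\ell D})+R$, where $A$ is $[\cdot]$-regular, $|A^0_{kk}|\ge1$, and $R$ is a remainder. Finally, $T^0_{kk}=0$ if and only if $\ker L^{k\omega}_{\lambda_\omega}\ne\{0\}$, where $\omega=\hat\omega(\ell)$.
\end{lem}

\begin{proof}
Given $v$ and $f$, solve in turn the Dirichlet problem in $y<0$, the Cauchy problem in the core and the Dirichlet problem in $y>1$, using the jumps prescribed by $f$. This defines $z=\mathcal H(v,f)$, which satisfies all conditions except the jump of the derivative at $y=1$.

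Suppose first that $f=0$. The conditions on the derivatives then read $\zeta_Y=DM_-\zeta$ at $Y=0$ and $D^{-1}\zeta_Y+M_+\zeta=0$ at $Y=\ell$, where
\[
M_\pm=D^{-1}\Bigl(\sigma^{-1/2}\Lambda_\pm\sigma^{-1/2}\mp\frac{\sigma_Y}{2\sigma}\Bigr)
\]
and $\sigma$ is evaluated on the respective face. These matrices are real and $[\cdot]$-regular. We have $\zeta(Y)=E(Y)v$, where
\[
E(Y)=E_0(Y)+\int_0^Y\sin((Y-Y')D)\,D^{-1}q(Y')\,E(Y')\,dY',\qquad E_0(Y)=\cos(YD)+\sin(YD)M_- .
\]
Iterate this equation. By Remark~\ref{rem:rules}, the $n$th term is an integral of products of $n$ remainders over a simplex of volume at most $\ell^n/n!$. By Lemma~\ref{lem:matrix}(i), all the estimates that define a remainder can be summed over $n$. So $E-E_0$ is a remainder, uniformly in $Y/\ell\in[0,1]$. The same holds for $D^{-1}\partial_Y(E-E_0)$, where a cosine replaces the outer sine. Up to a remainder, the matrix $T:=D^{-1}E'(\ell)+M_+E(\ell)$ therefore equals
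\[
-\sin\ell D+\cos(\ell D)M_-+M_+\cos\ell D+M_+\sin(\ell D)M_-=\im\bigl((M_++\I)e^{\I\ell D}(M_-+\I)\bigr).
\]
We take $A=(M_++\I)e^{\I\ell D}(M_-+\I)e^{-\I\ell D}$. Since $M_\pm^0$ are real and diagonal, $|A^0_{kk}|\ge1$.

For general $f$, the same series gives tame bounds for the $X$-derivatives of $\zeta$ and $\zeta_Y$. The equation $\zeta_{YY}=\zeta_{XX}+q\zeta+\text{(data)}$ gives the remaining derivatives by induction. With Lemma~\ref{lem:clad}, this shows that $\mathcal H$ is tame. Multiply the last jump condition by $(X_x\sqrt\sigma)^{-1}$, write it in the variable $X$ and apply $D^{-1}$. It takes the form $Tv=\mathcal Ef$ with $\mathcal E$ tame. Reversing these three operations, with the appropriate sign, turns $u$ into a datum $\mathcal Cu$ for that jump alone. This proves \eqref{eq:red}.

For $W=0$ and $\delta=0$, the equation $\cM(\phi(y)\cos kx)=0$ means $\phi\in\ker L^{k\omega}_{\lambda_\omega}$. This gives the last claim.
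\end{proof}

\subsection{Small divisors}

\begin{lem}\label{lem:normal}
There are real $|\cdot|$-regular matrices $P,\tilde P$ with $P^0=\tilde P^0=1$ such that
\[
\tilde P^{-1}TP=\diag(t_k)+R',\qquad t_k=\im(\mu_ke^{\I k\ell})+r_k,\qquad|R'D|_s\lesssim\delta+\|W\|_{s+d},
\]
and $R'$ has zero diagonal. Here $\diag(\mu_k)$ is $|\cdot|$-regular, $\diag(r_k)$ is a real remainder, $t_k^0=T^0_{kk}$, and
\[
\tfrac12\le|\mu_k|\le C,\qquad|\mu_{k+2}-\mu_k|\lesssim1/k .
\]
\end{lem}

\begin{proof}
Let $a$ be the symbol of $A$. By \eqref{eq:small} we may assume $|a/a^0-1|_0\le\frac12$. Then $f=\log(a/a^0)$ is a regular symbol with $f^0=0$. Define symbols $g,\tilde g$ by $g_0=\tilde g_0=0$ and
\[
g_j=-\frac{\im f_j}{\sin j\ell},\qquad\tilde g_j=f_j+e^{\I j\ell}g_j\qquad(j\ne0).
\]
Their coefficients are real. They are regular by \eqref{eq:dio}, which also gives
\[
|1/\sin j\ell-1/\sin j\ell'|\le\gamma^{-2}|j|^5|\ell-\ell'| .
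\]
With $\mu_l=a^0(l)e^{f_0(l)}$ we have
\[
a(X,l)\,e^{g(X+\ell,l)}=\mu_l\,e^{\tilde g(X,l)} .
\]
The matrices $P=\Op(e^g)$ and $\tilde P=\Op(e^{\tilde g})$ are real, and $e^{\I\ell D}P=\Op(e^{g(\cdot+\ell,\cdot)})e^{\I\ell D}$. By Lemma~\ref{lem:matrix}(iii), the matrix $Ae^{\I\ell D}P-\tilde P\diag(\mu_ke^{\I k\ell})$ is a remainder. Taking imaginary parts, we see that $\tilde P^{-1}TP-\diag(\im(\mu_ke^{\I k\ell}))$ is a remainder too. Let $r_k$ be its diagonal entries and $R'$ its off-diagonal part. Then $(R')^0=0$, which gives the bound on $R'$.

The bounds on $\mu_k$ follow from $|a/a^0-1|\le\frac12$, $|a^0|\ge1$, the estimate $\sup_X|a(X,k+2)-a(X,k)|\le[A]_0/k$, and the same estimate for $a^0$.
\end{proof}

From now on we also assume
\begin{equation}\label{eq:mel}
|t_k|\ge\gamma k^{-2}\qquad\text{for odd }k\text{ with }3\le k\le N .
\end{equation}
We replace the other divisors by $1$, by means of
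\[
T_1=\tilde P\diag\bigl((1-t_k)\mathbf 1_{k=1}\bigr)P^{-1},\qquad T_{>N}=\tilde P\diag\bigl((1-t_k)\mathbf 1_{k>N}\bigr)P^{-1}.
\]

\begin{lem}\label{lem:inverse}
The operator $\cM+\mathcal C(T_1+T_{>N})\mathcal B$ is bijective and has a tame inverse.
\end{lem}

\begin{proof}
By \eqref{eq:red}, it suffices to invert $\tilde P^{-1}(T+T_1+T_{>N})P=\diag(\tilde t_k)+R'$. Here $\tilde t_k=t_k$ for $3\le k\le N$ and $\tilde t_k=1$ otherwise. We claim that
\begin{equation}\label{eq:sep}
\max(|\tilde t_k|,|\tilde t_l|)\gtrsim(k-l)^{-6}\qquad\text{for }k>l .
\end{equation}
We may assume $3\le l<k\le N$. With $z_k=\mu_ke^{\I k\ell}$ we have $\im(z_k\bar z_l)=|\mu_l|^2\sin((k-l)\ell)+O(|\mu_k-\mu_l|)$. Hence
\[
\frac\gamma{(k-l)^2}\le|\sin((k-l)\ell)|\lesssim|t_k|+|t_l|+\frac{k-l}l .
\]
So either $|t_k|+|t_l|\gtrsim(k-l)^{-2}$, or $l\lesssim(k-l)^3$. In the second case \eqref{eq:mel} gives $|t_l|\gtrsim(k-l)^{-6}$. This proves \eqref{eq:sep}.

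The smaller of the two divisors is at least $\gamma\max(k,l)^{-2}$. Thus $|\tilde t_k\tilde t_l|^{-1/2}\lesssim\langle k-l\rangle^4\,l$ for all $k\ne l$. With $\Theta=\diag(|\tilde t_k|^{-1/2})$ we obtain
\[
|\Theta R'\Theta|_s\lesssim|R'D|_{s+4}\lesssim\delta+\|W\|_{s+d}.
\]
By \eqref{eq:small} and Lemma~\ref{lem:matrix}(i), the matrix $B=\diag(\sgn\tilde t_k)+\Theta R'\Theta$ is invertible with $|B^{-1}|_s\lesssim1+\|W\|_{s+d}$. The required inverse is $\Theta B^{-1}\Theta$. It is tame because $\Theta_{kk}\le\gamma^{-1/2}k$.
\end{proof}

\begin{prop}\label{prop:lin}
Assume \eqref{eq:small} and \eqref{eq:mel}. There is a linear bijection $\cK=\cK(W,\ell,\delta,N):\mathcal X\to\mathcal Y$ with
\begin{equation}\label{eq:K1}
\|\cK^{-1}f\|_s\lesssim\|f\|_{s+d}+\|W\|_{s+d}\|f\|_d .
\end{equation}
If $\|W\|_{s+d}\le1$, then for all $\nu\ge0$
\begin{equation}\label{eq:K2}
\|(F'(W)-\cK)Z\|_s\lesssim\|F(W)\|_{s+d}\|Z\|_{s+d}+N^{-\nu}\bigl(\|Z\|_{s+\nu+d}+\|W\|_{s+\nu+d}\|Z\|_d\bigr).
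\end{equation}
\end{prop}

\begin{proof}
Let $\cK$ be $F'(W)$ with the block $\partial_wF_1$ replaced by $\cM+\mathcal CT_{>N}\mathcal B$. Then \eqref{eq:K2} follows from \eqref{eq:err} and $|\mathbf 1_{k>N}v|_s\le N^{-\nu}|v|_{s+\nu}$.

For $Z=(z,\dot\chi,\dot\lambda,\dot\omega)$ put
\[
\cK_0Z=\bigl((\cM+\mathcal C(T_1+T_{>N})\mathcal B)z,\ \ \partial_wF_2\,z+\partial_\chi F_2\,\dot\chi+\dot\omega,\ \ \dot\lambda\bigr).
\]
By Lemmas~\ref{lem:eik} and~\ref{lem:inverse}, this triangular operator has a tame inverse. Moreover $(\cK-\cK_0)Z=\sum_{i=1}^4\pi_i(Z)f_i$, where $\|f_i\|_s\lesssim1+\|W\|_{s+d}$ and
\[
\pi(Z)=\bigl(\dot\lambda,\ \dot\omega,\ \mathfrak n(z),\ (P^{-1}\mathcal Bz)_1\bigr).
\]
Hence
\begin{equation}\label{eq:apriori}
\|Z\|_s\lesssim\|\cK Z\|_{s+d}+\|W\|_{s+d}\|\cK Z\|_d+(1+\|W\|_{s+d})|\pi(Z)| .
\end{equation}

To bound $\pi(Z)$, let $f=F'(0,\ell,0)Z$ and $\omega=\hat\omega(\ell)$. Test the first component with $\phi_\omega\cos x$. After integration by parts, $z$ contributes only through its jumps, which are components of $f$. By $(B2)$ and \eqref{eq:disp},
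\[
\Bigl|\dot\lambda-\frac{d\lambda_\omega}{d\omega}\dot\omega\Bigr|\le C\|f\|_0 .
\]
The second component is $\dot\chi_y-c\dot\chi_x-\dot\lambda\,\partial_\lambda c-\dot\omega\,\partial_\omega c$, with $c$ independent of $x$. Integrate it over $\T\times J$. The terms with $\dot\chi$ vanish because its traces are odd. With the previous bound we get $|\dot\omega\,d\ell_\omega/d\omega|\le C\|f\|_0$. The third component is $\mathfrak n(z)$. So $(B3)$ gives $|\dot\lambda|+|\dot\omega|+|\mathfrak n(z)|\le C\|f\|_0$.

Finally, $|\pi_4(Z)-\sqrt{c^0(0)}\,\mathfrak n(z)|\lesssim(\delta+\|W\|_d)\|Z\|_d$. Compare $F'(0,\ell,0)$ with $F'(W,\ell,\delta)$, and use \eqref{eq:F1} and \eqref{eq:K2} with $s=0$, $\nu=1$. This yields
\[
|\pi(Z)|\lesssim\|\cK Z\|_0+(\delta+\|W\|_{2d}+N^{-1})\|Z\|_{d+1}.
\]
Insert \eqref{eq:apriori} with $s=d+1$. After strengthening \eqref{eq:small}, we can absorb $|\pi(Z)|$ on the left and obtain $|\pi(Z)|\lesssim\|\cK Z\|_{2d+1}$. Thus $\cK$ is injective. As a finite rank perturbation of a bijection, it is bijective. Now \eqref{eq:apriori} gives \eqref{eq:K1} with a larger $d$.
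\end{proof}

\section{Existence of traveling waves for bounded potentials}\label{S:ex}

The numbers $d,p,c_0$ are now fixed. The space $\mathcal X$ has smoothing operators $\mathsf S_N$ with
\[
\|\mathsf S_NZ\|_{s+\nu}\le C_{s,\nu}N^\nu\|Z\|_s,\qquad\|Z-\mathsf S_NZ\|_s\le C_{s,\nu}N^{-\nu}\|Z\|_{s+\nu}.
\]
To construct them, convolve with a kernel whose Fourier transform is an even smooth cutoff at scale $N$. In the cladding convolve in $x$ only. In the core first extend in $y$ and convolve in both variables. Then subtract from $\chi$ the linear interpolation in $y$ of the even parts of its two traces. This last map is a projection, bounded in every $C^s$. Put
\[
m=5d+20,\qquad\alpha=4d+2,\qquad S=2d+2m(20+\alpha),
\]
\[
N_0=\delta^{-1/21},\qquad N_{n+1}=N_n^{3/2},\qquad\gamma=N_0^{-1/(3p)}.
\]
We take $\delta$ small. Since $\gamma^{-2p}=o(N_0)$, one factor $N_n$ absorbs the constants in all estimates below with indices at most $S$.

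Let $W_0=0$, and let $\cI_0$ be the set of $\ell\in\cI$ that satisfy \eqref{eq:dio} and $|t_k^0|\ge2\gamma k^{-2}$ for $3\le k\le N_0$. Here and below $k$ is odd. For $\ell\in\cI_n$ define
\begin{gather*}
Z_n=-\cK(W_n,\ell,\delta,N_n)^{-1}F(W_n),\qquad W_{n+1}=W_n+\mathsf S_{N_n}Z_n,\\
\cI_{n+1}=\bigl\{\ell\in\cI_n:\ |t_k(W_{n+1},\ell,\delta)|\ge2\gamma k^{-2}\text{ for }N_n<k\le N_{n+1}\bigr\}.
\end{gather*}

\begin{lem}\label{lem:iter}
The iteration is well defined. Wherever $W_n$ is defined,
\begin{equation}\label{eq:ind}
\|F(W_n)\|_0\le N_n^{-20},\qquad\delta+\|W_n\|_S\le N_n^\alpha,\qquad\|W_n-W_i\|_m\le N_i^{-17}\quad(i\le n),
\end{equation}
and $\|F(W_n)\|_m\le N_n^{-19}$. For $\ell\in\cI_\infty:=\bigcap_n\cI_n$, the sequence $W_n$ converges in every norm to a zero $W_\infty\in\mathcal X$ of $F$.
\end{lem}

\begin{proof}
For $n=0$, \eqref{eq:ind} follows from \eqref{eq:F1}. Assume it up to $n$. By \eqref{eq:F1}, $\|F(W_n)\|_{S-d}\le CN_n^\alpha$. Interpolation and the choice of $S$ give $\|F(W_n)\|_m\le CN_n^{-39/2}$.

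Let $\ell\in\cI_n$. Condition \eqref{eq:small} holds for $N=N_n$. If $N_{i-1}<k\le N_i$ with $1\le i\le n$, then regularity gives
\[
|t_k(W_n)-t_k(W_i)|\le N_i^{-16}\le\gamma k^{-2}.
\]
For $k\le N_0$ we likewise have $|t_k(W_n)-t_k^0|\le N_0^{-16}$. So \eqref{eq:mel} holds and $Z_n$ is defined.

By \eqref{eq:K1}, $\|Z_n\|_0\lesssim N_n^{-39/2}$ and $\|Z_n\|_{S-2d}\lesssim N_n^\alpha$. Interpolating again, we get $\|Z_n\|_m\le N_n^{-18}$. Summing these bounds gives the third claim in \eqref{eq:ind} for $n+1$. The second follows from
\[
\delta+\|W_{n+1}\|_S\le N_n^{\alpha+2d+1}=N_{n+1}^\alpha .
\]
For the first, write
\[
F(W_{n+1})=\bigl(F(W_{n+1})-F(W_n)-F'(W_n)\mathsf S_{N_n}Z_n\bigr)+F'(W_n)(\mathsf S_{N_n}-1)Z_n+(F'(W_n)-\cK)Z_n .
\]
By \eqref{eq:F2}, and \eqref{eq:K2} with $s=0$ and $\nu=S-3d$,
\[
\|F(W_{n+1})\|_0\le N_n\bigl(N_n^{-36}+N_n^{\alpha+3d-S}\bigr)\le N_n^{-30}=N_{n+1}^{-20}.
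\]

Now let $\ell\in\cI_\infty$ and $s\ge S$, and put $B_n=\delta+\|W_n\|_s$. By \eqref{eq:F1} and \eqref{eq:K1}, $\|Z_n\|_{s-2d}\le CB_n$ and $B_{n+1}\le CN_n^{2d}B_n$, where now $C=C(s,\delta)$. So $B_nN_n^{-\alpha}$ is bounded. Since $s$ is arbitrary, interpolation with $\|Z_n\|_0\le N_n^{-18}$ shows that $\sum Z_n$ converges absolutely in every norm. Hence $W_n$ converges in every norm.
\end{proof}

The dependence on $\ell$ can be estimated afterwards, without differentiating the iteration.

\begin{lem}\label{lem:lip}
For $n\ge1$ and $\ell,\ell'\in\cI_{n-1}$ we have $\|W_n(\ell)-W_n(\ell')\|_d\le|\ell-\ell'|+N_{n-1}^{-19}$.
\end{lem}

\begin{proof}
Put $W=W_n(\ell)$ and $Z=W_n(\ell')-W$. As in the previous proof, $(W,\ell)$ satisfies \eqref{eq:small} and \eqref{eq:mel} with $N=N_{n-1}$. By \eqref{eq:F1}, \eqref{eq:F2} and Lemma~\ref{lem:iter},
\[
\|F'(W,\ell,\delta)Z\|_{2d}\le2N_n^{-19}+C\|Z\|_{3d}^2+CN_0^{-17}|\ell-\ell'| .
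\]
Apply \eqref{eq:K1} with $s=d$, and \eqref{eq:K2} with $s=2d$, $\nu=20$. This gives
\[
\|Z\|_d\le C\gamma^{-2p}\bigl(N_{n-1}^{-20}+\|Z\|_{3d}^2+N_0^{-17}|\ell-\ell'|\bigr).
\]
The term $\|Z\|_{3d}^2\le C\|Z\|_d\|Z\|_{5d}\le CN_0^{-17}\|Z\|_d$ can be absorbed on the left.
\end{proof}

\begin{lem}\label{lem:meas}
If $\cI$ is short enough, independently of $\delta$, then $\cI\setminus\cI_\infty$ has outer measure at most $C\gamma$.
\end{lem}

\begin{proof}
Condition \eqref{eq:dio} fails on a set of measure at most $C\gamma$. The functions $\mu_k^0,r_k^0$ satisfy the hypotheses of Lemma~\ref{lem:sub} on $\cI$, with $\eta=0$ and with $L$ independent of $\gamma$. So each $k\ge16L$ removes measure at most $C\gamma k^{-2}$ in the definition of $\cI_0$. For the finitely many $k$ with $3\le k<16L$, condition $(B2)$ and Lemma~\ref{lem:red} give $t_k^0\ne0$ at $\ell_{\omega_*}$. We shrink $\cI$ so that these $t_k^0$ are bounded away from zero. For small $\gamma$ they then remove nothing.

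Let $n\ge1$. By regularity and Lemma~\ref{lem:lip}, the functions $\ell\mapsto\mu_k(W_n(\ell),\ell,\delta)$ and $\ell\mapsto r_k(W_n(\ell),\ell,\delta)$ satisfy the hypotheses of Lemma~\ref{lem:sub} on $\cI_{n-1}$, with $L=C\gamma^{-p}\le N_0/16$ and $\eta=N_{n-1}^{-18}=N_n^{-12}$. So $\cI_{n-1}\setminus\cI_n$ has outer measure at most
\[
C\sum_{N_{n-1}<k\le N_n}(\gamma k^{-2}+N_n^{-12}).
\]
Summing over $n$ proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Let $I=\hat\omega(\cI)$ and let $\e_0$ be small. Let $\mathcal G$ be the set of $(\omega,\e)\in I\times(0,\e_0)$ for which, for some $\lambda$, there is a solution in $C^\infty(\T;H^2(\R))$ satisfying \eqref{eq:asym}. This set is the projection of a closed subset of a Polish space. So it is analytic, and therefore Lebesgue measurable \cite[Theorem 21.10]{Kechris}.

Testing \eqref{eq:trav} with $\Phi_\omega$ gives, for any solution,
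\begin{equation}\label{eq:test}
(\lambda-\lambda_\omega)\int_{\T\times\R}V_0\Phi\Phi_\omega+\int_{\T\times\R}\Gamma\Phi^3\Phi_\omega=0 .
\end{equation}
Together with \eqref{eq:asym}, this implies \eqref{eq:lambda} and proves (i).

For $\ell\in\cI_\infty$ write $U_\ell+W_\infty(\ell)=(w,\chi,\lambda,\omega(\ell))$. The jumps of $w$ and $w_y$ vanish, so $\Phi=-\e w_x$ lies in $C^\infty(\T;H^2(\R))$ and solves \eqref{eq:trav}. It satisfies \eqref{eq:asym}, because $F_3=0$ and $\|W_\infty\|_m\le N_0^{-17}=\e^{34/21}$. Hence $(\omega(\ell),\e)\in\mathcal G$ whenever $\omega(\ell)\in I$.

By Lemma~\ref{lem:lip}, the function $\omega(\ell)-\hat\omega(\ell)$ is $1$-Lipschitz on $\cI_\infty$, and it is bounded by $N_0^{-17}$. Extend it to $\cI$ with the same two bounds. By the intermediate value theorem, $\omega(\cI)$ covers $I$ up to measure $2N_0^{-17}$. By Lemma~\ref{lem:meas}, $\omega(\cI\setminus\cI_\infty)$ has outer measure at most $C\gamma$. This proves (ii) with $\tau=2/(63p)$.

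By (ii) and Fubini's theorem, $\e^{-1-\tau/2}$ is integrable over $\{\e\in(0,\e_0):(\omega,\e)\notin\mathcal G\}$ for almost every $\omega$. This implies (iii).
\end{proof}

\section{Examples: step-index waveguides}\label{S:step}

\subsection{Cases (S1) and (S2)}
In both cases a guided mode can exist only if $V|_\Omega<1<V|_J$. Put
\[
\ell=\omega\sqrt{V|_J-1},\qquad\kappa=\omega\sqrt{1-V|_\Omega},\qquad\vartheta=2\arctan(\kappa/\ell)\in(0,\pi).
\]
The solution of $L_\lambda^{k\omega}\phi=0$ that decays at $-\infty$ is proportional to $\cos(k\ell y-\vartheta/2)$ in the core. For $y>1$ it is therefore proportional to
\begin{equation}\label{eq:jost}
\sin(k\ell)\,e^{-k\kappa(y-1)}+\sin(\vartheta-k\ell)\,e^{k\kappa(y-1)} .
\end{equation}
So $\ker L^{k\omega}_\lambda\ne\{0\}$ if and only if $\vartheta-k\ell\in\pi\Z$.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:step}}]
Conditions $(B0)$ and $(B1)$ are clear, and $\int V_0\phi_\omega^2>0$. At a guided mode we have $\vartheta-\ell\in\pi\Z$, so $(B2)$ holds whenever $\ell/\pi$ is irrational. In case (S1), $\ell_\omega=\omega\sqrt{\beta-1}$. In case (S2), \eqref{eq:disp} gives
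\[
\ell_\omega\frac{d\ell_\omega}{d\omega}=\omega(\beta-\beta_0)\frac{\int_\Omega\phi_\omega^2\,dy}{\int_\R\phi_\omega^2\,dy}>0 .
\]
Thus $(B3)$ always holds, and $\ell_\omega/\pi$ is rational for only countably many $\omega$. Countably many of the intervals from Theorem~\ref{main1} cover the remaining frequencies.
\end{proof}

\subsection{Nonexistence of a continuous branch}
A continuous branch would have to cross the resonance of a high harmonic. We show that the forcing of that harmonic must vanish during the crossing, and that this is impossible by positivity.

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
In case (S1), $\ell$ does not depend on $\lambda$, while $\vartheta$ decreases from $\pi$ to $0$ as $\lambda$ runs through $(-\infty,1)$. Since $\ell\notin\pi\Z$, this gives the unique $\lambda_\omega$. Suppose that a curve as in the theorem exists. Constants $c,C>0$ below may depend on the curve, but not on $k$ or $\e$.

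\emph{Step 1: the harmonics.} By \eqref{eq:test}, $(\lambda_\omega-\lambda(\e))/\e^2$ has a positive limit. So does $\theta(\e)/\e^2$, where $\theta(\e)=\vartheta(\lambda(\e))-\vartheta(\lambda_\omega)$. In particular, $\kappa h\ge\log(4/\gamma)$ for small $\e$.

Translate $x$ by $\pi/2$ and write $\Phi=\sum_{j\ne0}\Phi_j(y)e^{\I jx}$. Then $\Phi_j$ and $(\Phi^3)_j$ are real for odd $j$. For $j\ge1$ and $y>1$, equation \eqref{eq:trav} gives
\[
\Phi_j(y)=a_je^{-j\kappa(y-1)}+\frac{j\omega^2}{2\kappa}\int_{1+h}^\infty e^{-j\kappa|y-y'|}(\Phi^3)_j(y')\,dy'
\]
with a constant $a_j$. On $(1,1+h)$ the integral term equals $m_je^{j\kappa(y-1)}$, where
\[
m_j=\frac{j\omega^2}{2\kappa}\int_{1+h}^\infty e^{-j\kappa(y'-1)}(\Phi^3)_j(y')\,dy' .
\]
The equation is linear for $y<1+h$, so \eqref{eq:jost} implies
\begin{equation}\label{eq:refl}
a_j\sin(\vartheta-j\ell)=m_j\sin(j\ell).
\end{equation}
The numbers $m_j$ and $a_j=\Phi_j(1)-m_j$ are continuous in $\e$, bounded uniformly in $j$, and real for odd $j$. Since $m_1=O(\e^3)$ and $\phi_\omega(1)\ne0$, we may assume $c\e\le a_1\le C\e$, replacing $\Phi$ by $-\Phi$ if necessary.

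\emph{Step 2: an isolated resonance.} The continued fraction expansion of $2\ell/\pi$ provides arbitrarily large odd $k$ such that $(k-1)\ell\equiv\theta_k\pmod\pi$ with $0<\theta_k\le C/k$. By \eqref{eq:dio}, $\theta_k\ge\gamma k^{-2}$. Fix such a large $k$. By continuity there is an interval $[\e',\e'']$ on which
\[
|\theta(\e)-\theta_k|\le\tfrac12\gamma k^{-4},\qquad c/k\le\e\le C/\sqrt k,
\]
and at whose endpoints $\theta-\theta_k$ takes the values $\mp\frac12\gamma k^{-4}$.

On this interval, \eqref{eq:dio} gives two lower bounds for $|\sin(\vartheta-j\ell)|=|\sin(\theta-(j-1)\ell)|$. For $2\le j\le k^{1/3}$ it is at least $\gamma j^{-2}-\theta\ge\frac12\gamma j^{-2}$. For $k^{1/3}<j\le k^2$, $j\ne k$, it is at least $|\sin((k-j)\ell)|-|\theta-\theta_k|\ge\frac12\gamma k^{-4}$. Since $e^{2j\kappa h}\ge(4/\gamma)^{2j}$, we obtain
\begin{equation}\label{eq:nonres}
|\sin(\vartheta-j\ell)|\ge2e^{-2j\kappa h}\qquad\text{for }2\le j\le k^2,\ j\ne k .
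\end{equation}
At $\e'$ and $\e''$ this inequality also holds for $j=k$.

\emph{Step 3: positivity.} We claim that $m_k>0$ at $\e'$, at $\e''$, and at any point of $(\e',\e'')$ where $a_k=0$. Put $\rho_j=\sin(j\ell)/\sin(\vartheta-j\ell)$ for $2\le j\le k^2$, except that $\rho_k=0$ in the last case. Put $\rho_j=0$ for all other $j$. Consider the Banach algebra of functions on $\T\times(1+h,\infty)$ with norm $\|f\|=\sum_j\|f_j\|_{L^\infty}$. Let $\mathcal N$ annihilate the zeroth coefficient and act on the coefficients $\pm j$ by the kernel
\[
\frac{j\omega^2}{2\kappa}\Bigl(e^{-j\kappa|y-y'|}+\rho_je^{-j\kappa(y+y'-2)}\Bigr).
\]
We have $y+y'-2\ge|y-y'|+2h$. By \eqref{eq:nonres}, the bracket lies between $\frac12$ and $\frac32$ times its first term. So the kernels are positive and $\|\mathcal N\|\le C$. By \eqref{eq:refl},
\[
\Phi=2a_1e^{-\kappa(y-1)}\cos x+\mathcal N\Phi^3+r,\qquad\|r\|\le2\sum_{j>k^2}|a_j|e^{-j\kappa h}\le Ce^{-ck^2}.
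\]
Let $\Psi$ be the small solution of the same equation with $r=0$, obtained by fixed point iteration from zero. Then $\|\Phi-\Psi\|\le2\|r\|$, and all Fourier coefficients of $\Psi$ are nonnegative.

Let $Q=[1+h,2+h]$. We have $\Psi_1\ge c\e$ on $Q$, and $(\Psi^3)_{j+2}\ge\Psi_1^2\Psi_j$. For $y\in Q$, the integral of each kernel over $y'\in Q$ is at least $c$, uniformly in $j$. Hence $\inf_Q\Psi_{j+2}\ge c\e^2\inf_Q\Psi_j$, and $\inf_Q(\Psi^3)_k\ge(c\e)^k$. Using $\e\ge c/k$, we conclude for large $k$ that
\[
m_k\ge e^{-k\kappa(h+1)}(c/k)^k-Ce^{-ck^2}>0 .
\]

\emph{Step 4: the contradiction.} The factor $\sin(\vartheta-k\ell)$ has opposite signs at $\e'$ and $\e''$, while $\sin k\ell\ne0$ is constant. By \eqref{eq:refl} and Step 3, $a_k$ has opposite signs at these two points. So $a_k=0$ somewhere between them. There \eqref{eq:refl} gives $m_k=0$, which contradicts Step 3.
\end{proof}

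\appendix
\section{Auxiliary results}

\begin{lem}\label{lem:matrix}
\begin{itemize}
\item[(i)] Let $\|\cdot\|_s$ be either of the matrix norms, or the symbol norm. Then
\[
\|A_1\cdots A_n\|_s\le2n^{s+1}\sum_i\|A_i\|_s\prod_{i'\ne i}\|A_{i'}\|_0 .
\]
Hence, if $f$ is a power series with $f(0)=0$, and $\|A\|_0,\|B\|_0$ are at most a fixed number below its radius of convergence, then $\|f(A)\|_s\le C_s\|A\|_s$ and $\|f(A)-f(B)\|_s\le C_s(1+\|A\|_s+\|B\|_s)\|A-B\|_s$. Also $|Av|_s\le C_s(|A|_0|v|_s+|A|_s|v|_0)$.
\item[(ii)] For $|\theta|\le1$ we have $|D^{-\theta}AD^\theta|_s\le|A|_{s+1}$ and $[D^{-\theta}AD^\theta]_s\le C[A]_{s+2}$.
\item[(iii)] If $A$ has symbol $a$, then $|(A\Op(g)-\Op(ag))D|_s\le C_s([A]_s|g|_2+[A]_0|g|_{s+2})$.
\item[(iv)] Let $f$ be even and $\pi$-periodic, possibly operator-valued. In the cosine or sine basis, multiplication by $f$ satisfies $[f]_s\le C_s\|f\|_{C^{s+3}}$.
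\end{itemize}
\end{lem}

\begin{proof}
We use $|l|\le\langle k-l\rangle|k|$ for odd $k,l$ throughout.

(i) For the norms $|\cdot|_s$, use $\langle j_1+\dots+j_n\rangle^s\le n^s\sum_i\langle j_i\rangle^s$. For $[\cdot]_s$, put $A'=A+\Delta A$, so that $|A'|_s=|A|_s$ and
\[
\Delta(A_1\cdots A_n)=\sum_iA_1\cdots A_{i-1}(\Delta A_i)A'_{i+1}\cdots A'_n .
\]
Moving the weight $|l|$ to the factor $\Delta A_i$ costs one index on each factor it passes. This is allowed for in the definition of $[\cdot]_s$. The bounds for $f$ follow by summation.

(ii) The factor $(l/k)^\theta$ is at most $\langle k-l\rangle$. It changes by at most $C\langle k-l\rangle^2/l$ when both indices increase by $2$. In the boundary entries of $\Delta A$, where $k=-1$ or $l=-1$, we have $|l|\le\langle k-l\rangle$.

(iii) The entry $(l+j,l)$ of $A\Op(g)-\Op(ag)$ is $\sum_i(A_{l+j,l+i}-A_{l+j-i,l})g_i(l)$. The difference in brackets is, up to sign, a sum of $|i|/2$ entries $(\Delta A)_{n+j-i,n}$ with $|n-l|\le|i|$. So it is at most $\langle i\rangle^2l^{-1}\sup_n|n||(\Delta A)_{n+j-i,n}|$. Now sum over $i$ and $j$.

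(iv) The entries are $f_{k-l}\pm f_{k+l}$, and $\|f_j\|\le C_s\langle j\rangle^{-s-3}\|f\|_{C^{s+3}}$. The first term contributes to $\Delta$ only in the boundary entries. For the second, use $k+l\ge\max(l,|k-l|)$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $\mathcal J\subset\cI$, $k\in\N$ and $k\ge16L$. Suppose that $\mu:\mathcal J\to\C$ and $r:\mathcal J\to\R$ satisfy
\[
|\mu|\ge\tfrac12,\qquad|r|\le L/k,\qquad|\mu(\ell)-\mu(\ell')|+|r(\ell)-r(\ell')|\le L|\ell-\ell'|+\eta .
\]
Then $\{\ell\in\mathcal J:|\im(\mu e^{\I k\ell})+r|<\rho\}$ has outer measure at most $C(\rho+\eta)$, where $C$ depends only on $\cI$.
\end{lem}

\begin{proof}
We may assume $\rho\le\frac18$. Cover $\cI$ by at most $Ck$ intervals of length $1/(4k)$. Let $\ell,\ell'$ be points of the set in the same interval, and put $z=\mu(\ell)e^{\I k\ell}$. Then $|\im z|\le|z|/2$, so
\[
\tfrac14k|\ell-\ell'|\le\bigl|\im\bigl(z(e^{\I k(\ell'-\ell)}-1)\bigr)\bigr|\le2\rho+L|\ell-\ell'|+\eta .
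\]
Thus $|\ell-\ell'|\le16(\rho+\eta)/k$. Sum over the intervals.
\end{proof}

\begin{lem}\label{lem:L3}
If $V(\lambda,\cdot)\in L^\infty(\R)$ and $\ker L^\omega_\lambda\ne\{0\}$ for some $\omega>0$, then \eqref{eq:L3} fails.
\end{lem}

\begin{proof}
Testing the eigenvalue equation shows that $V>1$ on a set of positive measure. Choose a Lebesgue point $y_0$ with $V(\lambda,y_0)=1+\xi^2$. For $0\ne\varphi\in C_c^\infty(\R)$ and $\rho\ge1$, put $\phi_k=\varphi(k(y-y_0)/\rho)e^{\I k\xi y}$. Then
\[
\|\phi_k''+k^2\xi^2\phi_k\|_{L^2}\le Ck^2\rho^{-1}\|\phi_k\|_{L^2},\qquad\|(V-1-\xi^2)\phi_k\|_{L^2}=o(\|\phi_k\|_{L^2})\quad(k\to\infty).
\]
Hence $\limsup_kk^{-2}\|L_\lambda^k\phi_k\|_{L^2}/\|\phi_k\|_{L^2}\le C/\rho$, and $\rho$ is arbitrary.
\end{proof}

\end{document}
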